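\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Cc}{\mathcal C}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{lemm}[theo]{\sc Lemma}
\newtheorem{coro}[theo]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Simultaneous dense and nondense orbits]{Simultaneous dense and nondense orbits for all pairs of Anosov diffeomorphisms of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, the pairs of Anosov diffeomorphisms of the torus for which some point has a nondense forward orbit under the first map and a dense forward orbit under the second. Such points exist except when the two maps have the same stable foliation, their linear parts have a common power, and their linearizing coordinates differ, modulo stable leaves, by a translation that is restricted in the sense of Furstenberg. For $C^\infty$ maps, the set of such points is either empty or of full Hausdorff dimension. The proof combines a surgery on orbits of the linear model with a construction of fractals inside smooth discs.
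\end{abstract}

\maketitle

\section{Introduction}

For a map $f$ of a compact manifold, write $D(f)$ for the set of points whose forward orbit is dense and $ND(f)$ for its complement. If $f$ is a transitive $C^2$ Anosov diffeomorphism, then $D(f)$ has full volume, while $ND(f)$ has full Hausdorff dimension in every open set \cite{Ur}. Bergelson, Einsiedler and Tseng \cite{BET} asked about the size of $ND(f)\cap D(g)$ for two maps of the same space. The question descends from the theorems of Cassels \cite{Ca} and Schmidt \cite{Sc} on digits in two bases, and one expects the set to be large unless the maps are closely related.

For linear maps of tori, full dimension was proved for commuting automorphisms without rank-one factors in \cite{BET}, for maps whose stable subspaces span by Lytle and Maier \cite{LM}, and for totally irreducible automorphisms with different weak stable subspaces by Einsiedler and Maier \cite{EM}, who left open the case of noncommuting maps with a common weak stable subspace. The nonlinear problem was introduced by Tseng \cite{Ts}. He proved that $ND(f)\cap D(g)$ is dense and uncountable for $C^2$ Anosov diffeomorphisms of $\TT^2$ with everywhere transverse stable foliations. Wu \cite{Wu} obtained full dimension for volume-preserving ergodic partially hyperbolic $g$, when the stable bundles of $g$ and of an Anosov map $f$ span the tangent space at some point, and under a weaker condition when $f$ is linear.

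Here we treat every pair of Anosov diffeomorphisms of $\TT^d$, with no assumption of transversality, conformality, irreducibility or commutativity, and we identify all the exceptions.

\subsection{Statement of results}

Let $f,g$ be Anosov diffeomorphisms of $\TT^d$, of class $C^1$ unless more is specified. Let $A,B\in GL_d(\ZZ)$ be their actions on first homology. By the theorem of Franks and Manning \cite[Theorem~18.6.1]{KH}, $A$ and $B$ are hyperbolic and there are homeomorphisms $h_f,h_g$, homotopic to the identity, with
\[h_f\circ f=A\circ h_f,\qquad h_g\circ g=B\circ h_g.\]
If $f$ and $g$ have the same stable foliation, then $A$ and $B$ have the same stable subspace $E^s_A$, and there is $v\in\TT^d$ such that
\begin{equation}\label{offset}
h_f(x)\in h_g(x)+v+E^s_A\qquad\text{for all }x
\end{equation}
(Lemma~\ref{nested}). We call $v$ an \emph{offset} of the pair.

Following Furstenberg \cite[Part~III]{Fu}, a closed set $Y$ invariant under an automorphism $L$ is \emph{restricted} if there is no closed set $F=LF\ne\TT^d$ with $F+Y=\TT^d$. We say that a point $v$ is \emph{$L$-restricted} if its $\omega$-limit set $\omega_L(v)$ is restricted. The pair $(f,g)$ is \emph{exceptional} if
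\begin{enumerate}
\item $f$ and $g$ have the same stable foliation,
\item $A^a=B^b=:L$ for some $a,b\ge1$, and
\item the pair has an $L$-restricted offset.
\end{enumerate}

Our main result is the following.

\begin{theo}\label{main}
Let $f,g$ be Anosov diffeomorphisms of $\TT^d$, $d\geq 2$. If $(f,g)$ is exceptional, then $D(f)=D(g)$. Otherwise $ND(f)\cap D(g)$ is uncountable, and
\[\dim\big(ND(f)\cap D(g)\big)=d\]
provided that $f,g$ are $C^\infty$, or that they are $C^2$ and $d=2$.
\end{theo}

Here $\dim$ is Hausdorff dimension. In particular, the inclusion $D(g)\subset D(f)$ forces equality. The theorem yields a criterion that depends only on homotopy classes, and a rigidity statement.

\begin{coro}\label{homology}
If $f,g$ are $C^\infty$ Anosov diffeomorphisms of $\TT^d$ and $A^a\neq B^b$ for all $a,b\ge1$, then $ND(f)\cap D(g)$ and $D(f)\cap ND(g)$ both have dimension $d$.
\end{coro}

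\begin{coro}\label{rigid}
Let $f,g$ be Anosov diffeomorphisms of $\TT^d$ with $D(g)\subset D(f)$ and $D(g^{-1})\subset D(f^{-1})$. Then one homeomorphism conjugates both $f$ and $g$ to affine maps, whose linear parts have a common power. If moreover $f$ and $g$ share a periodic point, then $f^a=g^b$ for some $a,b\ge1$.
\end{coro}

One case of the proof needs no algebraic model. In the next statement, partially hyperbolic maps have a splitting $E^s\oplus E^c\oplus E^u$ with $E^c$ possibly zero, and $E^{cs}=E^s\oplus E^c$.

\begin{theo}\label{general}
Let $f,g$ be $C^\infty$ partially hyperbolic diffeomorphisms of a compact manifold $M$. Let $X$ be a set of full volume that is a union of strong stable leaves of $g$. If $E^s_g(x)\not\subset E^{cs}_f(x)$, then $\dim (ND(f)\cap X\cap U)=\dim M$ for every neighborhood $U$ of $x$.
\end{theo}

When $g$ is a transitive Anosov map, $X$ may be $D(g)$ or the set of points that equidistribute for the SRB measure of $g$. For smooth maps, this removes the spanning condition of \cite{Wu}.

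\begin{rema}
Condition (3) cannot be dropped, and it cannot be replaced by rationality of $v$. Almost every $v$ has a dense orbit and so is not restricted, whereas every point of a minimal set is restricted \cite[Part~III]{Fu}. Both possibilities therefore occur, with irrational $v$, for the affine pairs $L$ and $x\mapsto L(x+v)-v$.
\end{rema}

\begin{rema}
In the smooth nonexceptional case the proof gives full dimension in every open set if $E^s_g\subset E^s_f$ everywhere, and otherwise near every point where this inclusion fails. This recovers the density in \cite{Ts}. Density can fail in general: if $g=\phi f\phi^{-1}$, where $\phi$ is supported in a small ball and does not preserve the stable foliation, then $ND(f)\cap D(g)$ is nonempty and lies in that ball. We do not know whether $C^2$ suffices for full dimension for all nonexceptional pairs when $d\ge3$.
\end{rema}

\subsection{Idea of proof and outline of paper}

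Suppose first that $f$ expands some curve in a stable leaf of $g$. Sliding along that curve does not affect the behavior under $g$, an observation also used in \cite{LM,EM,Wu}. We need full dimension for $ND(f)$ on such curves although $f$ is neither linear nor conformal. This comes from a tree of smooth discs, built in Section~\ref{secdisc} by polynomial approximation in the manner of Yomdin \cite{Yo}. (A quantitative Yomdin theory for discs, in a nonuniform setting, is developed in \cite{BB}.)

Otherwise the stable foliations are nested. This forces $f$ and $g$ to be simultaneously affine, modulo stable leaves, in topological coordinates. In Section~\ref{seclinear} we alter an arbitrary $A$-orbit at a small proportion of times so that it avoids a ball while the $B$-orbit becomes dense. The coordinates need not preserve dimension, but Section~\ref{secdim} shows that such sparse alterations give full dimension for the smooth structure.

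If the stable leaves of $f$ are strictly larger than those of $g$, we also need full dimension inside the leaves of $f$. We obtain it in Section~\ref{secfol} by steering the tree of discs at boundedly many scales for each target. The results stated above are proved in Section~\ref{secproof}.

\subsubsection*{Conventions}
The letters $C,c$ denote positive constants that may change from line to line. For a hyperbolic automorphism $A$, let $P^s_A,P^u_A$ be the projections onto its stable and unstable subspaces $E^s_A,E^u_A$. When working with $A$ we use a norm with $|x|=\max(|P^s_Ax|,|P^u_Ax|)$ for which $A|_{E^s_A}$ and $A^{-1}|_{E^u_A}$ have norm at most $\theta<1$. We write $\|x\|$ for the distance from $x$ to $0$ in a torus. Characters are integer row vectors. Both $E^s_A$ and $E^u_A$ are dense in $\TT^d$, and neither contains a nonzero integer vector.

For an Anosov map $f$ of $\TT^d$, the set $D(f)$ is a union of stable leaves, and $D(f^a)=D(f)$ for $a\geq1$ \cite[Lemma~4.2]{Ts}. The strong stable foliation of a $C^2$ partially hyperbolic map is H\"older continuous and absolutely continuous, with locally bounded holonomy Jacobians \cite{Pe}. Its leaves are $C^\infty$ if the map is.

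\section{Constructing a fractal for a linear map}\label{seclinear}

Fix a hyperbolic automorphism $A$ of $\TT^d$, and write $P^s,P^u$ for its projections. Put
\[\|w\|_A=\sup_{n\ge0}\frac1{2n+1}\sum_{|t|\le n}\|A^tw\|\ \ge\ \|w\|.\]
We call a subset of $\TT^d$ \emph{ample} if it is dense for the metric $\|x-y\|_A$.

\begin{prop}\label{surgery}
Let $\Nn\subset\NN$ be infinite and $0\le e\le d$. For $n\in\Nn$ let $M_n$ be an integer $e\times d$ matrix and let $c_n\in\TT^e$. Suppose that $|\eta M_n|\to\infty$ for every nonzero $\eta\in\ZZ^e$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] The set of $y\in ND(A)$ such that $(M_ny+c_n)_{n\in\Nn}$ accumulates at every point of $\TT^e$ is ample.
\item[(b)] We have $e=d$, and along an infinite subset of $\Nn$,
\[\Theta M_n=\Phi_0+\Phi_1A^{m(n)},\qquad |m(n)|\to\infty,\]
for fixed integer $d\times d$ matrices $\Theta,\Phi_0,\Phi_1$ with $\Theta$ and $\Phi_1$ nonsingular.
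\end{enumerate}
\end{prop}

\begin{prop}\label{translate}
If $v$ is not $A$-restricted, then $\{y\in ND(A):y-v\in D(A)\}$ is ample.
\end{prop}

\subsection{Two standard lemmas}
The first is specification by homoclinic points, as in \cite{LS}. The second is a uniform version of the usual game argument for lacunary sequences, as in \cite{BFK}.

\begin{lemm}\label{truncate}
For $x\in\TT^d$ and an integer interval $I=[a,b]$ there is $x_I\in\TT^d$ such that
\[\|A^tx_I-\mathbf 1_I(t)A^tx\|\le C(\theta^{|t-a|}+\theta^{|t-b|})\qquad(t\in\ZZ),\]
where $C$ depends only on $A$.
\end{lemm}

\begin{proof}
Let $\alpha,\beta\in\RR^d$ be shortest lifts of $A^ax,A^bx$, and put $x_I=x-A^{-a}P^s\alpha-A^{-b}P^u\beta$. The estimate is clear for $t\in I$. For $t<a$ we have $A^tx_I=A^{t-a}P^u\alpha-A^{t-b}P^u\beta$, and for $t>b$ we have $A^tx_I=A^{t-b}P^s\beta-A^{t-a}P^s\alpha$.
\end{proof}

\begin{lemm}\label{line}
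Given nonzero $w_1,\dots,w_l\in\ZZ^d$, there is $\varepsilon>0$ with the following property. For any $x_1,\dots,x_l\in\TT^d$ there is $s\in\RR$ with $\|A^t(x_i+sw_i)\|\ge\varepsilon$ for all $i$ and all $t\in\ZZ$.
\end{lemm}

\begin{proof}
For an integer $\beta\geq2$ let $V_j=\{(i,t):\beta^j\le|A^tw_i|<\beta^{j+1}\}$. Both components $P^sw_i$, $P^uw_i$ are nonzero. Hence $V_j$ is empty for very negative $j$, and $\#V_j\le C\log\beta$ for all $j$. Fix $\beta>3C\log\beta$, a small $\delta>0$, and $\varepsilon=\delta/(2\beta^2)$.

Let $I_j$ be a closed interval of length $\delta\beta^{-j-1}$. For $(i,t)\in V_j$, the $s\in I_j$ with $\|A^t(x_i+sw_i)\|<\varepsilon$ lie in one interval of length $\delta\beta^{-j-2}$. So among the $\beta$ equal subintervals of $I_j$ there is one, $I_{j+1}$, that misses all these intervals. Start with a very negative $j$ and take $s\in\bigcap I_j$.
\end{proof}

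\subsection{Resonant characters}
Assume the hypotheses of Proposition~\ref{surgery}, and assume that (b) fails. Fix a nonprincipal ultrafilter on $\Nn$. Limits in $n$ are taken along it, and ``most $n$'' means all $n$ in one of its members.

Let $R$ be the set of $\eta\in\ZZ^e$ for which there is $L$ such that, for most $n$, the vector $\eta M_n$ is a sum of at most $L$ terms $aA^t$ with $a\in\ZZ^d$, $|a|\le L$ and $t\in\ZZ$. This is a subgroup. Let the rows of the $\varrho\times e$ matrix $\Theta$ be a basis of $R$, and let $G=\ker\Theta\subset\TT^e$.

The coefficients $a$ in the expansions of these rows are constant for most $n$. Collecting the exponents whose differences are constant for most $n$, we get
\begin{equation}\label{expansion}
\Theta M_n=\Phi_0+\sum_{i=1}^l\Phi_iA^{m_i(n)}\qquad\text{for most }n.
\end{equation}
Here the $\Phi_i$ are fixed integer matrices, $\Phi_1,\dots,\Phi_l$ are nonzero, and $|m_i|\to\infty$ and $|m_i-m_j|\to\infty$ for $i\ne j$.

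The map $(x_1,\dots,x_l)\mapsto\sum\Phi_ix_i$ from $(\TT^d)^l$ to $\TT^\varrho$ is onto. Otherwise some nonzero character $\xi$ would satisfy $\xi\Theta M_n=\xi\Phi_0$ for most $n$, contrary to the hypothesis.

Next, for each $i$ the equation $\sum_j\Phi_jw_j=0$ has a rational solution with $w_i\neq0$. This is clear if $\Phi_i$ is not injective. If it is injective, then $\varrho=e=d$ and $\Phi_i$ is invertible over $\QQ$. Then $l\ge2$ because (b) fails, and we may choose $j\neq i$ and $w_j$ with $\Phi_jw_j\ne0$ and solve for $w_i$. A generic combination of these solutions is an integer solution with every $w_i\ne0$. By Lemma~\ref{line}, there is $\varepsilon>0$ such that, with $F=\{x:\|A^tx\|\ge\varepsilon\text{ for all }t\in\ZZ\}$,
\begin{equation}\label{sumset}
\Phi_1F+\dots+\Phi_lF=\TT^\varrho.
\end{equation}
(If $l=0$, then $\varrho=0$ and any $\varepsilon$ will do.) Thus $F$ is invariant and misses the open $\varepsilon$-ball about the point $q=0$. We may take $\varepsilon$ small.

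\subsection{Kicks}
Let $\Delta\subset\TT^d$ be the image of $P^u\ZZ^d$. It is a dense subgroup, $P^u$ maps $\ZZ^d$ isomorphically onto it, and each $\omega\in\Delta$ satisfies $\|A^t\omega\|\le C_\omega\theta^{|t|}$. Since $\TT^d$ is connected, $\Delta$ is generated by a finite set $\Omega$ of elements with $\|\omega\|<\varepsilon/4$. Fix also $\omega_0\in\Delta$ with $\|\omega_0\|>2\varepsilon$. Now let $p$ be a large even integer.

\begin{lemm}\label{kicks}
For each $\tau>0$ there is $L$ such that, for every $L'$, the following holds for most $n$. Given $\gamma\in G$ and a set of at most $L'$ forbidden integers, there are at most $L$ distinct times $t_j\in p\ZZ$, none forbidden, and elements $\omega_j\in\Omega$, with
\[\Big\|\sum_jM_nA^{-t_j}\omega_j-\gamma\Big\|<\tau.\]
\end{lemm}

\begin{proof}
Let $\mathcal S$ be the set of $s\in\TT^e$ such that, for every neighborhood $U$ of $s$, the number of $t\in p\ZZ$ with $M_nA^{-t}\Omega\cap U\ne\emptyset$ tends to infinity with $n$. We claim that a character $\eta\notin R$ does not vanish on $\mathcal S$.

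Put $\chi=\eta M_n$, and let $b_t$ be a shortest representative of $\chi A^{-t}P^u$ modulo $\ZZ^d$. Then $b_t=\chi A^{-t}P^u$ for large positive $t$, and $b_t=-\chi A^{-t}P^s$ for large negative $t$. The vectors $a_t=b_{t+1}A-b_t$ are integral and uniformly bounded, and they vanish when $b_t$ and $b_{t+1}$ are shorter than a constant $\delta_0$. By telescoping,
\[\sum_ta_tA^t=\chi P^u+\chi P^s=\chi.\]
As $\eta\notin R$, the number of $t$ with $|b_t|\ge\delta_0$ tends to infinity with $n$. Since $b_t\equiv b_{t+1}A$, so does the number of $t\in p\ZZ$ with $|b_t|\ge\delta_1$, for some $\delta_1>0$ depending on $p$.

If $\omega=P^uk$ with $k\in\ZZ^d$, then $\chi A^{-t}\omega\equiv b_tk$ modulo $1$. The vectors $k$ with $P^uk\in\Omega$ generate $\ZZ^d$. So for each of these $t$, some $\omega\in\Omega$ has $\|\eta M_nA^{-t}\omega\|\ge\delta_2$, with $\delta_2>0$ fixed. By compactness, $\mathcal S$ meets $\{s:\|\eta s\|\ge\delta_2\}$. This proves the claim.

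The closed subgroup generated by $\mathcal S$ therefore contains $G$. In a compact group it is the closure of the set of finite sums of elements of $\mathcal S$. Hence finitely many such sums come within $\tau/2$ of every point of $G$. For most $n$, each summand is approximated as well as we please at arbitrarily many times $t$. We can thus choose the times distinct and not forbidden.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Proposition~\ref{surgery}]
Let $z\in\TT^d$ and $\kappa>0$. Let $\mathcal V$ be the set of $t\in\{p,2p,\dots\}$ with $\|A^tz-q\|<\varepsilon$, and put
\[y_0=z+\sum_{t\in\mathcal V}A^{-t}\omega_0.\]
Then $\|y_0-z\|_A\le C/p$, and $\|A^ty_0-q\|\ge\varepsilon-C\theta^p$ for $t=p,2p,\dots$. The constants do not depend on $p$.

Divide $\ZZ$ into the \emph{blocks} $[t-p/2,t+p/2)$, $t\in p\ZZ$. We use two kinds of moves. A \emph{kick} in the block of $t\in p\ZZ$ adds $A^{-t}\omega$ with $\omega\in\Omega$. A \emph{splice} of $x\in F$ on an interval $I$ of blocks adds $(x-y_0)_I$, as given by Lemma~\ref{truncate}.

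Let $y$ be obtained from $y_0$ by any family of moves in pairwise disjoint sets of blocks, and let $t\in\{p,2p,\dots\}$. Summing geometric series, we see that $A^ty$ is within $C\theta^{p/2}$ of $A^ty_0$, of a point of $A^ty_0+\Omega$, or of a point of $F$. Fix $p$ so large that this gives $\|A^ty-q\|\ge\varepsilon/2$, and that $\|y_0-z\|_A<\kappa/2$. Then every such $y$ lies in $ND(A^p)=ND(A)$.

Suppose that $y$ has been obtained by finitely many moves. Let a target $u\in\TT^e$ and $\tau>0$ be given, and let $K$ and then $N$ be large. For $n\in\Nn$, use \eqref{sumset} to choose $x_i\in F$ with
\[\sum_{i=1}^l\Phi_ix_i=\Theta(u-c_n)-\Phi_0y.\]
Splice $A^{-m_i}x_i$ on the blocks that meet $[m_i-K,m_i+K]$, for each $i$, and call the result $y'$. For most $n$ these intervals are disjoint and lie outside $[-N,N]$. Moreover $A^{m_i}(y-y_0)\to0$. Hence $A^{m_i}y'=x_i+O(\theta^K)$ and $y'=y+O(\theta^N)$, and \eqref{expansion} gives
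\[\Theta(M_ny'+c_n-u)=O(\theta^K+\theta^N).\]
So $M_ny'+c_n-u$ is within $\tau$ of $G$. By Lemma~\ref{kicks}, for most $n$, at most $L$ kicks in unused blocks outside $[-N,N]$ produce a point $y''$ with
\[\|M_ny''+c_n-u\|<2\tau.\]

The number of blocks used in passing from $y$ to $y''$ is bounded independently of $N$ and $n$. Therefore $\|y''-y\|_A=O(1/N)$, which is as small as we please.

Repeat this for a sequence of targets that is dense in $\TT^e$ and takes each of its values infinitely often, with $\tau\to0$ and $n\to\infty$. Choose the increments so small that the earlier strict inequalities persist in the limit, and so that their $\|\cdot\|_A$-norms sum to less than $\kappa/2$. The limit is within $\kappa$ of $z$ in this metric and has the properties in (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{translate}]
There is a closed invariant $F\neq\TT^d$ with $F-\omega_A(v)=\TT^d$. It misses the $\varepsilon$-ball about some point $q$. Run the same construction with this $F$ and $q$. Given a target, write it as $u=x-v'$ with $x\in F$ and $v'\in\omega_A(v)$. Choose a large $n$ with $A^nv$ close to $v'$, and splice $A^{-n}x$ on the blocks that meet $[n-K,n+K]$. Then $A^n(y'-v)$ is close to $u$, and no kicks are needed.
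\end{proof}

\section{Constructing a fractal in a smooth disc}\label{secdisc}

Let $f$ be a $C^\infty$ partially hyperbolic diffeomorphism of $M$. Embed $M$ in a Euclidean space, and extend $f$ to a $C^\infty$ map of that space with bounded derivatives. Let $\Lambda$ bound the first derivative. There are a closed cone field $\Cc$ about $E^u$, at a positive angle from $E^{cs}$, and a number $\lambda>1$ such that, for all large $p$,
\[Df^p\Cc\subset\Cc,\qquad |Df^pw|\ge\lambda^p|w|\quad(w\in\Cc).\]
Every subspace meeting $E^{cs}$ trivially is eventually mapped into the interior of $\Cc$.

Fix $1\le k\le\dim E^u$, an integer $r\geq3$ with $\lambda^{(r-1)/2}>\Lambda^k$, and a number $\varsigma>0$ much smaller than the angle between $\Cc$ and $E^{cs}$. A \emph{tame disc} of radius $\rho$ and center $x$ is a subset of $M$, tangent to $\Cc$, of the form
\[\{x+\rho(y+\Psi(y)):y\in V,\ |y|\le1\}.\]
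Here $V$ is a $k$-plane, $\Psi$ takes values in $V^\perp$, $\Psi(0)=0$, and $\|D^j\Psi\|\le\varsigma$ for $1\le j\le r$. The part lying over a ball of radius $\sigma$ inside the unit ball is again tame, of radius $\sigma\rho$. We call it a \emph{subdisc}. Volumes in this section are $k$-dimensional, and \emph{the constants $C,c$ do not depend on $p$}.

\subsection{One step}

\begin{lemm}\label{step}
Let $p$ be large, put $\sigma=\lambda^{-p/2}$, and let $\delta>0$ be small enough in terms of $p$. Let $\Gamma$ be a tame disc of radius $\rho\le\delta$, let $\Gamma'$ be a subdisc of radius $\sigma\rho$, and let $0<\rho'\le2\rho$. Then $f^p\Gamma'$ contains pairwise disjoint tame discs $\Gamma_i$ of radius $\rho'$ such that
\[\sum_i\vol(f^{-p}\Gamma_i)\ge c\vol(\Gamma'),\]
and the Jacobian of $f^p|_\Gamma$ varies by a factor at most $C$ on each $f^{-p}\Gamma_i$.
\end{lemm}

\begin{proof}
Parametrize $\Gamma'$ by $\phi(y)=x+\sigma\rho(y+\Psi_1(y))$, $|y|\le1$. Then $\|D^r\Psi_1\|\le\sigma^{r-1}$. Put
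\[\psi(y)=\frac{f^p\phi(y)-f^px}{\sigma\rho}.\]
In the $C^r$ norm, $\psi=Df^p(x)(y+\Psi_1(y))+O_p(\delta)$. By Taylor's theorem, $\psi$ is within $C\Lambda^p\sigma^{r-1}$ of a polynomial map of degree less than $r$, again in $C^r$. So in any orthonormal coordinates, each minor of $D\psi$ is within $C\Lambda^{kp}\sigma^{r-1}\le1$ of a polynomial of degree at most $kr$, in $C^{r-1}$. Norms on this space of polynomials are equivalent. Consequently:
\begin{quote}
if a minor is bounded by $K\ge1$ on $\{|y|\le1/2\}$, then its $C^{r-1}$ norm on $\{|y|\le1\}$ is at most $CK$.
\end{quote}

Let $J(y)$ be the product of the singular values of $D\psi(y)$, each of which is at least $\lambda^p$. Let $J_0=J(y_0)$ be its maximum on $\{|y|\le1/2\}$. The $k$-minors then have $C^{r-1}$ norm at most $CJ_0$. The $(k-1)$-minors are bounded by $\lambda^{-p}J_0\ge1$ on the half ball, so they have $C^{r-1}$ norm at most $C\lambda^{-p}J_0$.

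Let $\Pi$ be the orthogonal projection onto the image $V'$ of $D\psi(y_0)$, and put $G=\Pi\psi$. On a ball $b$ about $y_0$ of small fixed radius we have $J_0/2\le|\det DG|\le J\le2J_0$. By Cramer's rule,
\[\|(DG)^{-1}\|_{C^{r-1}(b)}\le C\lambda^{-p},\qquad \|S\|_{C^{r-1}(b)}\le C,\quad\text{where }S=(1-\Pi)D\psi\,(DG)^{-1}.\]
Indeed, the entries of $S$ are quotients of $k$-minors by $\det DG$. Since $S(y_0)=0$, we may also assume that $\|S\|\le\varsigma$ on $b$.

Let $y$ lie in the concentric ball $\frac12b$. By lifting radial paths, $G$ has a local inverse with values in $b$, defined on the ball of radius $c\lambda^p$ about $G(y)$ and sending $G(y)$ to $y$. Over this ball $\psi(b)$ contains the graph of a function $\Psi'$ with $D\Psi'=S\circ G^{-1}$. The chain rule gives, inductively,
\[\|D^jG^{-1}\|\le C\lambda^{-pj},\qquad \|D^j\Psi'\|\le C\lambda^{-p(j-1)}\qquad(1\le j\le r).\]
Put $Q=\rho'/(\sigma\rho)\le2\lambda^{p/2}$. For large $p$ we have $3Q\le c\lambda^p$, and $Q^{j-1}\|D^j\Psi'\|\le\varsigma$ for $1\le j\le r$. Thus each point of $f^p\phi(\frac12b)$ is the center of a tame disc of radius $\rho'$, which extends to a graph of three times the radius inside $f^p\phi(b)$.

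Choose a maximal disjoint family $\{\Gamma_i\}$ of these discs. The map $\psi$ is injective, and two local inverses of $G$ on a connected set coincide if they agree at one point. Hence the tripled discs cover $f^p\phi(\frac12b)$. Since $J$ is comparable to $J_0$ on $b$, both assertions follow.
\end{proof}

\subsection{Trees}
Fix $p$ and $\delta$ as in the lemma. Given a tame disc $\Gamma$ of radius $\delta$, we produce descendants of radius $\delta$ in one of two ways.

In an \emph{ordinary step}, we take at least $c\sigma^{-k}$ disjoint subdiscs of radius $\sigma\delta$, discard at most half of them, and apply Lemma~\ref{step} with $\rho'=\delta$ to the rest. This advances one level.

In a \emph{zoom} of length $L$, we choose any subdisc of radius $2^{-L}\delta$ and apply Lemma~\ref{step} $L$ times with $\rho'=2\rho$, keeping one disc each time. This advances $L$ levels and leaves one descendant.

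A \emph{tree} starts from one disc $\Gamma_0$ and follows a schedule of ordinary steps and zooms, the same schedule for all branches. For a disc $\Gamma$ of level $j$, we call $f^{-pj}\Gamma\subset\Gamma_0$ a \emph{piece}. The \emph{limit set} consists of the points lying in a piece of every level.

If a $C^\infty$ $k$-disc has tangent spaces meeting $E^{cs}$ trivially, then some iterate of it contains a small tame disc. By zooming, a further iterate contains a tame disc of radius $\delta$, which can serve as $\Gamma_0$.

The next estimate is of the type used by Urba\'nski \cite{Ur}.

\begin{lemm}\label{tree}
If the levels spent in zooms have density zero, then the limit set has dimension at least $k-C/p$.
\end{lemm}

\begin{proof}
Define a probability measure $\mu$ on the limit set by dividing the mass of $\Gamma$, at an ordinary step, in proportion to $\vol(f^{-p}\Gamma_i)$. By Lemma~\ref{step}, the share of $\Gamma_i$ is at most $C/J_i$, where $J_i$ is the maximum of the Jacobian of $f^p|_\Gamma$ on $f^{-p}\Gamma_i$. In a zoom of length $L$, the share is $1\le\Lambda^{kpL}/J_i$, where $J_i$ is the corresponding maximum for $f^{pL}$.

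Let $j$ be a level that is not in the middle of a zoom, and let $P$ be a piece of level $j$. The product of the $J_i$ along its branch is at least $c\delta^k/\vol(P)$. Hence
\[\mu(P)\le C^{j+1}\Lambda^{kp\,o(j)}\delta^{-k}\vol(P).\]
The pieces of level $j$ are disjoint and have diameter at most $C\lambda^{-pj}$. So a ball of radius $\lambda^{-pj}$ has measure at most $C^je^{o(j)}\lambda^{-pjk}$. The ratios of consecutive such levels $j$ tend to $1$, and the mass distribution principle gives the result.
\end{proof}

\begin{prop}\label{curve}
If $\gamma$ is a $C^\infty$ arc nowhere tangent to $E^{cs}$, then $\dim(ND(f)\cap\gamma)=1$.
\end{prop}

\begin{proof}
Take $k=1$. Let $O$ be an open ball so small that $f^{-t}O$ has diameter less than $\sigma\delta$ for $0\le t<p$. In an ordinary step these $p$ sets meet at most $Cp$ of the subdiscs, which is less than half of them when $p$ is large. Discard those subdiscs, and use no zooms. The forward orbits of points of the limit set miss $O$. Apply Lemma~\ref{tree} and let $p\to\infty$.
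\end{proof}

\section{The dimension of the fractals}\label{secdim}

We use the following fact twice. If $\dim E<s$, there are families $\mathcal B_j$, each of at most $2^{js}$ balls of radius $2^{-j}$, such that every point of $E$ is covered by $\mathcal B_j$ for infinitely many $j$.

The first lemma is a form of Marstrand's slicing theorem.

\begin{lemm}\label{slice}
On an $m$-manifold, let $\mathcal W$ be a smooth foliation or the strong stable foliation of a $C^2$ partially hyperbolic map. Let $\mathcal W(x)$ denote the $k$-dimensional plaques in a small foliation box, and let $E,X$ be subsets of the box. If $\dim X=m$ and $\dim(E\cap\mathcal W(x))=k$ for all $x\in X$, then $\dim E=m$.
\end{lemm}

\begin{proof}
We work in a slightly larger box. By absolute continuity, the union of the plaques meeting a ball of radius $\rho$ has volume at most $C\rho^{m-k}$. By H\"older continuity, there is $\alpha\geq1$ such that, for small $\rho$, plaques through $\rho^\alpha$-close points stay $\rho$-close.

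Suppose that $\dim E<m-2\beta$ with $\beta>0$, and take the families $\mathcal B_j$. Let $X_j$ be the set of points whose plaque meets more than $2^{j(k-\beta)}$ balls of $\mathcal B_j$. Then $X\subset\limsup X_j$, since the plaque of any other point meets $E$ in dimension less than $k$.

The plaque of a point within $2^{-\alpha j}$ of $X_j$ meets more than $2^{j(k-\beta)}$ of the doubled balls. The number of doubled balls met by $\mathcal W(x)$ has integral at most $C2^{j(k-2\beta)}$ with respect to $x$. So the $2^{-\alpha j}$-neighborhood of $X_j$ has volume at most $C2^{-\beta j}$. Thus $X_j$ is covered by $C2^{(\alpha m-\beta)j}$ balls of radius $2^{-\alpha j}$, and $\dim X\le m-\beta/\alpha$. This is a contradiction.
\end{proof}

\begin{lemm}\label{ample}
Let $f$ be a $C^2$ Anosov diffeomorphism of $\TT^d$. If $E$ is ample for $A$, then $h_f^{-1}E$ has dimension $d$ in every nonempty open set.
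\end{lemm}

\begin{proof}
We identify $f$ with $A$ through $h_f$, but volume, diameter and dimension refer to the smooth structure of $f$. Put
\[B_n(x,\delta)=\{x':\|A^t(x'-x)\|\le\delta\text{ for }|t|\le n\}.\]
Fix a small $\delta_0$. The diameter of $B_n(x,\delta_0)$ decays exponentially, uniformly in $x$.

Let $J^u$ be the unstable Jacobian of $f$. The Bowen--Ruelle volume lemma \cite[Lemma~4.7]{Bo} says that a forward Bowen ball of length $n$ and small radius about $x$ has volume comparable to $\prod_{t=0}^{n-1}J^u(f^tx)^{-1}$. Apply it at $f^{-n}x$, and use bounded distortion of $\det Df^n$. For each $\delta\le\delta_0$ we find that $\vol B_n(x,\delta)$ is comparable to $e^{S_n(x)}$, uniformly in $n$ and $x$, where
\[S_n(x)=\sum_{t=-n}^{-1}\log|\det Df(f^tx)|-\sum_{t=-n}^n\log J^u(f^tx).\]

For $\kappa>0$ let
\[N_n(x)=\Big\{x':\sum_{|t|\le n}\|A^t(x'-x)\|\le2\kappa(2n+1)\Big\}.\]
Given $\gamma>0$, we claim that for all small $\kappa$,
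\begin{equation}\label{hamming}
\vol N_n(x)\le Ce^{\gamma n}e^{S_n(x)}.
\end{equation}
By uniform continuity, $S_n(x')\le S_n(x)+\gamma n/2+C$ on $N_n(x)$. For $x'\in N_n(x)$, the times with $\|A^t(x'-x)\|>\delta_0/2$ form a proportion at most $4\kappa/\delta_0$. Record these times, and at each of them a point of a fixed $\delta_0/2$-net nearest to $A^tx'$. There are at most $Ce^{\gamma n/2}$ records, and all points with the same record as $x'$ lie in $B_n(x',\delta_0)$. This proves \eqref{hamming}.

Suppose that $\dim(E\cap U)<d-\beta$ for a nonempty open set $U$ and some $\beta>0$, and take the families $\mathcal B_j$. Choose $n_j\le C_1j$ such that each $B_{n_j}(x,\delta_0)$ has diameter at most $2^{-j}$. Choose $\gamma$ with $\gamma C_1<\beta\log2$, and then a small $\kappa<\delta_0$.

Let $Y_j$ be a maximal subset of $\bigcup\mathcal B_j$ in which no point lies in $B_{n_j}(x,\kappa)$ for another point $x$. The sets $B_{n_j}(x,\kappa/2)$, $x\in Y_j$, are disjoint and lie in the doubled balls. Therefore $\sum_{x\in Y_j}e^{S_{n_j}(x)}\le C2^{-\beta j}$. By \eqref{hamming}, the sets $Z_j=\bigcup_{x\in Y_j}N_{n_j}(x)$ have summable volumes.

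Any $z$ with $\|z-y\|_A<\kappa$ for some $y\in E\cap U$ lies in infinitely many $Z_j$, so these points $z$ form a null set. But $E$ is ample, so they include every point whose $\kappa$-ball lies in $U$. For small $\kappa$ this is a contradiction.
\end{proof}

\section{The geometry of two stable foliations}\label{secfol}

Let $f,g$ be Anosov diffeomorphisms of $\TT^d$. Let $H:\RR^d\to\RR^d$ be a lift of $h_fh_g^{-1}$, so that $H(z)-z$ is $\ZZ^d$-periodic. We call $(f,g)$ \emph{nested} if $E^s_g(x)\subset E^s_f(x)$ for all $x$. An arc tangent to $E^s_f$ is contracted by $f$. Hence the pair is nested exactly when each stable leaf of $g$, lifted to $\RR^d$, lies in a lifted stable leaf of $f$. Equivalently, $P^u_AH$ is constant on each coset of $E^s_B$.

\subsection{The two alternatives}

\begin{lemm}\label{nested}
If $(f,g)$ is nested, then $E^s_B\subset E^s_A$ and $P^u_A(H(z)-z)$ is constant. In particular \eqref{offset} holds for some $v$, and $h_g$ maps the stable leaves of $f$ onto the cosets of $E^s_A$.
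\end{lemm}

\begin{proof}
The function $\beta(z)=P^u_A(H(z)-z)$ is continuous and periodic. For $w\in E^s_B$ we have $P^u_Aw=\beta(z)-\beta(z+w)$. The left side is linear in $w$ and the right side is bounded, so both vanish. Thus $E^s_B\subset E^s_A$, and $\beta$ is invariant under the dense subgroup $E^s_B$ of $\TT^d$. So $\beta$ is constant.
\end{proof}

\begin{lemm}\label{arc}
If $(f,g)$ is not nested, then $ND(f)\cap D(g)$ is uncountable.
\end{lemm}

\begin{proof}
There are $z\in\RR^d$ and $w\in E^s_B$ with $P^u_AH(z+w)\ne P^u_AH(z)$. This is an open condition, so we may take $z\in D(B)$. The segment $[z,z+w]$ then lies in $D(B)$. It suffices to find uncountably many points of $ND(A)$ on the arc $\gamma_0=H([z,z+w])$.

Fix a small $\delta$. Call an arc \emph{good} if its images under $P^u_A$ and $P^s_A$ have diameters exactly $\delta$ and at most $\delta$, respectively. Some $A^t\gamma_0$ contains a good arc. Fix $p$ with $\theta^{-p}\ge10$.

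If $\gamma$ is good, then $A^p\gamma$ contains an arc $\gamma'$ whose $P^u_A$-image has diameter $10\delta$. Let $x_0$ be an endpoint of $\gamma'$. The function $|P^u_A(x-x_0)|$ takes every value in $[0,5\delta]$ on $\gamma'$. The arc $\gamma'$ meets at most one ball of radius $\delta/4$ about a lattice point. So at least two of the intervals $[0,\delta]$, $[2\delta,3\delta]$, $[4\delta,5\delta]$ contain no value taken on that ball. Subarcs crossing these two intervals contain two disjoint good arcs that miss all these balls. Repeating this gives uncountably many points of $\gamma_0$ in $ND(A^p)=ND(A)$.
\end{proof}

\subsection{Steering}
Let $W\subset E^u_B$ be a subspace of dimension $k\ge1$, and put
\[R_0=\{\eta\in\ZZ^d:\eta B^nW=0\text{ for all }n\ge0\}.\]
This is a primitive subgroup of rank $e<d$. A basis of it defines a surjection $\pi:\TT^d\to\TT^e$.

\begin{lemm}\label{times}
Suppose that no quotient of two distinct eigenvalues of $B$ is a root of unity. Then there is an infinite set $\Nn\subset\NN$ along which the norm of $\eta B^n|_W$ tends to infinity for every $\eta\in\ZZ^d\setminus R_0$.
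\end{lemm}

\begin{proof}
Given $\eta\notin R_0$, choose $w\in W$ for which the sequence $\eta B^nw$ is not identically zero. Then
\[\eta B^nw=n^a\rho^n\Big(\sum_jc_j\zeta_j^n+o(1)\Big),\]
where $\rho>1$, the $c_j$ are nonzero, $|\zeta_j|=1$, and no $\zeta_i/\zeta_j$ with $i\neq j$ is a root of unity. Let $K$ be the compact group generated by the vector $(\zeta_j)_j$. Its coordinate characters are distinct on the identity component. So $\sum c_jx_j$ is a nonzero analytic function on each component of $K$, and its zero set is null. By equidistribution in $K$, the set $\{n:|\eta B^nw|\le T\}$ has density zero for every $T$. A diagonal argument gives $\Nn$.
\end{proof}

\begin{prop}\label{steer}
Let $g$ be $C^\infty$, and let $\Nn$ be as in Lemma~\ref{times}. Let $z\in\RR^d$ be such that $(\pi B^nz)_{n\in\Nn}$ accumulates at every point of $\TT^e$. Let $\Gamma$ be a $C^\infty$ $k$-disc whose tangent spaces meet $E^s_g$ trivially, and suppose that a lift of $h_g|_\Gamma$ takes values in $z+W+E^s_B$. Then $\dim(D(g)\cap\Gamma)=k$.
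\end{prop}

\begin{proof}
We apply Section~\ref{secdisc} to $g$, with $p$ large and $\delta$ small, and build a tree rooted in an iterate $g^{t_0}\Gamma$. The discs of level $j$ lie in $g^t\Gamma$ for $t=t_0+pj$, and we regard their pieces as subsets of $\Gamma$. Let $\zeta:\Gamma\to P^u_Bz+W$ be the unstable component of the lift of $h_g$. Then $B^nh_g(x)-B^n\zeta(x)\to0$ uniformly on $\Gamma$. Put
\[K_t=\{w\in W:|B^tw|\le1\},\qquad\text{so that}\qquad cK_t\subset K_{t+1}\subset\theta K_t.\]

\medskip\noindent\emph{Step 1: what a zoom can do.}
Let $\Gamma'\subset g^t\Gamma$ be a tame disc of radius $\delta$ and center $g^tx_0$, and let $\frac12\Gamma'$ be its concentric subdisc of half the radius. We claim that
\begin{equation}\label{ball}
\zeta\big(g^{-t}(\tfrac12\Gamma')\big)\supset\zeta(x_0)+\delta'K_t,
\end{equation}
where $\delta'>0$ is independent of $\Gamma'$ and $t$.

Up to a translation, $B^t\zeta g^{-t}$ is the map $P^u_Bh_g$ on a lift of $\Gamma'$. It takes values in a translate of the $k$-plane $B^tW$. The chords of $\Gamma'$ make an angle at least $\varsigma$ with $E^s_g$, so no two of its points lie on one local stable leaf. Thus the map is injective. The pairs of points at distance between $\delta/2$ and $3\delta$ whose chord satisfies this angle condition form a compact set. So the map sends the boundary of $\frac12\Gamma'$ at least a fixed distance from the image of the center. Invariance of domain now gives \eqref{ball}.

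Also, by uniform continuity of $h_g$, for every $\tau'>0$ there is $L$, independent of $\Gamma'$ and $t$, such that a subdisc $\Gamma''$ of radius $2^{-L}\delta$ centered at $g^tx$ satisfies
\begin{equation}\label{small}
\zeta(g^{-t}\Gamma'')\subset\zeta(x)+\tau'K_t.
\end{equation}

\medskip\noindent\emph{Step 2: the times at which to zoom.}
Fix a target $u\in\TT^d$, and restrict $n$ to a subsequence of $\Nn$ along which $\pi B^nz\to\pi u$. Put $N_{n,t}(\eta)=\max_{w\in K_t}|\eta B^nw|$. For $\eta\notin R_0$, let $t(\eta,n)$ be the least $t\geq0$ with $N_{n,t}(\eta)\le1$. Then $t(\eta,n)\to\infty$. For a sequence $t_n\geq0$, the number $N_{n,t_n}(\eta)$ tends to $0$, stays between positive constants, or tends to $\infty$, according as $t_n-t(\eta,n)$ tends to $+\infty$, is bounded, or tends to $-\infty$.

Pass to a subsequence along which every difference $t(\eta,n)-t(\eta',n)$ converges in $\ZZ\cup\{\pm\infty\}$. The sets
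\[\{\eta:N_{n,t(\eta',n)}(\eta)\text{ is bounded in }n\},\qquad\eta'\notin R_0,\]
are primitive subgroups, totally ordered by inclusion. So they form a finite chain $R_1\subsetneq\dots\subsetneq R_l=\ZZ^d$ with $R_0\subsetneq R_1$ and $l\le d$. Choose $\eta_i\in R_i\setminus R_{i-1}$ and put $t_i=t(\eta_i,n)$ for $1\le i\le l$. Then $t_1\to\infty$ and $t_{i+1}-t_i\to\infty$. Moreover $N_{n,t_i}(\eta)\to0$ for $\eta\in R_{i-1}$, while it stays between positive constants for $\eta\in R_i\setminus R_{i-1}$.

Let $T_i$ be the subtorus annihilated by $R_i$, so that $T_0=\ker\pi$ and $T_l=0$. Modulo the Lie algebra of $T_i$, the symmetric convex sets $B^nK_{t_i}$ are bounded. We may assume that they converge. The characters in $R_i$ that vanish on the limit are exactly those in $R_{i-1}$. So the linear span of the limit is dense in $T_{i-1}/T_i$. Consequently, given $\tau>0$, there is $Q$ such that, for all large $n$ and $1\leq i\leq l$:
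\begin{enumerate}
\item[(i)] every point of $T_{i-1}$ is within $\tau$ of $B^n(QK_{t_i})+T_i$;
\item[(ii)] every point of $B^n(Q^{-1}K_{t_i})$ is within $\tau$ of $T_i$.
\end{enumerate}

\medskip\noindent\emph{Step 3: hitting the target.}
Suppose that the tree has been built to a finite level. Choose an integer $a$ with $\delta'\theta^{-a}\ge Q$. Then choose $L$ so large that the set $\tau'K_t$ in \eqref{small} lies in $Q^{-1}K_{t_i}$ whenever $0\le t_i-t<a+p$. Neither choice depends on $n$.

Let $n$ be large. We continue the tree by ordinary steps, except that for each $i$ we start a zoom of length $L$ at the time $t\in t_0+p\ZZ$ with $a\le t_i-t<a+p$. These zooms come after the part already built and do not overlap.

For all $x\in\Gamma$, the point $B^n\zeta(x)$ is within $\tau$ of $u+T_0$. Suppose that, before the $i$th zoom, it is within $(2i-1)\tau$ of $u+T_{i-1}$ on every piece. By \eqref{ball} and (i), each current disc $\Gamma'$ contains a point $g^tx\in\frac12\Gamma'$ such that $B^n\zeta(x)$ is within $2i\tau$ of $u+T_i$. Zoom in on the subdisc centered there. By \eqref{small} and (ii), $B^n\zeta$ is within $(2i+1)\tau$ of $u+T_i$ on the new piece. After the $l$th zoom, $B^nh_g(x)$ is within $(2d+2)\tau$ of $u$ on every piece.

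At most $dL$ levels have been spent in these zooms, and they begin as late as we please. We can therefore treat a dense sequence of targets, with $\tau\to0$, while the levels spent in zooms have density zero. The limit set gives a subset of $D(g)\cap\Gamma$, of dimension at least $k-C/p$ by Lemma~\ref{tree}. Let $p\to\infty$.
\end{proof}

\section{Proofs of the main results}\label{secproof}

\subsection{Proof for compact manifolds}

\begin{proof}[Proof of Theorem~\ref{general}]
Take a small box for the strong stable foliation of $g$, inside $U$, throughout which $E^s_g\not\subset E^{cs}_f$. Each plaque is a $C^\infty$ manifold. It contains an open set that is smoothly foliated by arcs nowhere tangent to $E^{cs}_f$. By Proposition~\ref{curve} and Lemma~\ref{slice}, $ND(f)$ has full dimension in each plaque. The plaques through points of $X$ lie in $X$, so a second application of Lemma~\ref{slice} proves the theorem.
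\end{proof}

\subsection{Proofs for toral diffeomorphisms}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that the pair is exceptional, with $L=A^a=B^b$ and an $L$-restricted offset $v$. For every $y$,
\[\omega_L(y\pm v)\subset\omega_L(y)\pm\omega_L(v).\]
Since $\omega_L(v)$ is restricted, either of the conditions $y+v\in D(L)$, $y-v\in D(L)$ implies $y\in D(L)$. So $D(L)$ is invariant under translation by $\pm v$, as well as by $E^s_L$. Now \eqref{offset} gives
\[D(f)=h_f^{-1}D(L)=h_g^{-1}D(L)=D(g).\]
From now on the pair is not exceptional.

\medskip\noindent\emph{Case 1: the pair is not nested.}
Lemma~\ref{arc} gives uncountability. For $C^\infty$ maps, apply Theorem~\ref{general} with $X=D(g)$, which has full volume \cite[Chapter~4]{Bo}.

For $C^2$ maps of $\TT^2$, both stable foliations are $C^1$ \cite{HP}. Near a point where they are transverse, they define a $C^1$ chart $I\times I$ in which $ND(f)=Z\times I$ and $D(g)=I\times Z'$. The set $Z'$ has full measure, and $\dim Z=1$ because $ND(f)$ has full dimension in every open set \cite{Ur}. Thus $\dim(Z\times Z')=2$.

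\medskip\noindent\emph{Case 2: the pair is nested.}
Let $v$ be given by Lemma~\ref{nested}. We claim that, after replacing $f$ and $g$ by powers if necessary, the set
\[Y=\{y\in ND(A):y-v\in D(B)\}\]
is ample for $A$.

If $A$ and $B$ have a common positive power, we may assume that $A=B$. By Lemma~\ref{nested} the stable foliations then coincide. So $v$ is not $A$-restricted, and Proposition~\ref{translate} proves the claim.

If they have no common positive power, apply Proposition~\ref{surgery} with $M_n=B^n$ and $c_n=-B^nv$. We must exclude (b), that is, an identity
\[\Theta B^n=\Phi_0+\Phi_1A^{m(n)}\]
for infinitely many $n$. Apply it to a nonzero $w\in E^s_B\subset E^s_A$. The left side tends to $0$. Since $\Phi_1$ is nonsingular, $m(n)$ cannot tend to $-\infty$ along a subsequence. So $m(n)\to+\infty$ and $\Phi_0w=0$. As $E^s_B$ is dense and $\Phi_0$ is integral, $\Phi_0=0$. For two solutions $n>n'$ with $m(n)>m(n')$ we obtain
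\[B^{n-n'}=(\Theta B^{n'})^{-1}\Theta B^n=A^{m(n)-m(n')},\]
a contradiction. This proves the claim.

By \eqref{offset}, $h_g^{-1}(Y-v)\subset ND(f)\cap D(g)$. The set $ND(f)\cap D(g)$ is thus nonempty. It is a union of stable leaves of $g$, so it is uncountable. It remains to compute its dimension.

\medskip\noindent\emph{Case 2A: $E^s_A=E^s_B$.}
This is automatic when $d=2$. By \eqref{offset}, $ND(f)\cap D(g)=h_f^{-1}Y$. By Lemma~\ref{ample}, this set has dimension $d$ in every nonempty open set as soon as $f$ is $C^2$.

\medskip\noindent\emph{Case 2B: $E^s_A\supsetneq E^s_B$, and $f,g$ are $C^\infty$.}
Write $E^s_A=E^s_B\oplus W$ with $W=E^s_A\cap E^u_B$, and put $k=\dim W$. Replace $g$ by a power to which Lemma~\ref{times} applies, and take $\pi$ and $\Nn$ as there. Apply Proposition~\ref{surgery} with $M_n=\pi B^n$ and $c_n=-\pi B^nv$ for $n\in\Nn$. Since $e<d$, alternative (a) holds. Let $Y'$ be the ample set it provides. By Lemma~\ref{ample}, $X=h_f^{-1}Y'$ has dimension $d$ in every nonempty open set.

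Let $x\in X$, and let $z$ be a lift of $h_f(x)-v$. The stable leaf of $f$ through $x$ lies in $ND(f)$, and $h_g$ maps it onto $z+W+E^s_B$. The sequence $(\pi B^nz)_{n\in\Nn}$ accumulates at every point of $\TT^e$. Inside this leaf $E^s_g$ has codimension $k$. So every plaque of the leaf contains an open set that is smoothly foliated by $k$-discs transverse to $E^s_g$.

By Proposition~\ref{steer}, $D(g)$ has dimension $k$ in each of these discs. By Lemma~\ref{slice}, it has full dimension in the plaque. Finally, Lemma~\ref{slice} for the stable foliation of $f$ shows that $ND(f)\cap D(g)$ has dimension $d$ in every nonempty open set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{homology}]
Neither $(f,g)$ nor $(g,f)$ is exceptional.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rigid}]
By Theorem~\ref{main}, both $(f,g)$ and $(f^{-1},g^{-1})$ are exceptional, and hence nested. By Lemma~\ref{nested}, both components of $H(z)-z$ are constant. So $h_f=h_g+v$ for some $v$. Thus $h_g$ conjugates $g$ to $B$ and $f$ to $z\mapsto A(z+v)-v$, and $A,B$ have a common power.

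If $x$ is periodic for both maps, then $h_f(x)$ and $h_g(x)$ are rational, so $v$ is rational. Choose a common power $L=A^a=B^b$ that fixes $v$. Then
\[h_f\circ f^a=Lh_f=Lh_g+v=h_f\circ g^b,\]
and so $f^a=g^b$.
\end{proof}

\end{document}
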